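\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Mutation changes the tunnel number of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each integer $k \geq 2$ we construct two hyperbolic knots in the 3-sphere that differ by a single Conway mutation and have tunnel numbers $k$ and $k+1$.  We also find, for each positive $n$, a hyperbolic knot of tunnel number $2n$ with a mutant of tunnel number at least $3n$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{tunnel system} for a knot $K \subset S^3$ is a collection of disjoint arcs, meeting $K$ exactly in their endpoints, whose union with $K$ has a handlebody as its exterior.  The \textit{tunnel number} $\tau(K)$ is the least number of arcs in such a system.  Equivalently, $\tau(K) + 1$ is the Heegaard genus of the exterior of $K$.

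A \textit{Conway sphere} is a 2-sphere that meets $K$ transversely in four points.  A \textit{mutation} removes a ball bounded by such a sphere and puts it back after a half turn that exchanges the four points in pairs.  Knots related by a sequence of these moves are called \textit{mutants}.

Mutants have homeomorphic double branched covers~\cite{viro}, so no bound on tunnel number that comes from this cover can separate them.  Hyperbolic mutants also have the same volume~\cite{ruberman}.  Gabai~\cite{gabai} showed that mutation can change the genus of a knot, while Gordon and Luecke~\cite{gl} showed that it preserves the property of having unknotting number one.  By a theorem of Scharlemann~\cite{scharlemann}, a knot of tunnel number one has no essential Conway sphere along which to mutate.  To our knowledge, it has remained open whether mutant knots always have the same tunnel number.  They do not, beginning with the first value that Scharlemann's theorem allows:

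\begin{Thm}
\label{mainthm}
For every $k \geq 2$, there are hyperbolic knots $K, K' \subset S^3$, related by a single mutation, such that $\tau(K) = k$ and $\tau(K') = k+1$.
\end{Thm}

The proof is completed in Section~\ref{thm1sect}.  We thread $k$ copies of a two-string tangle onto one strand, like beads, and close up the result with a trivial tangle.  A mutation changes which of the two strings of a bead serves as the thread, and this can decide whether the exterior of the string of beads is a handlebody.  The difficulty is to show that the tunnel number of the closed-up knot notices the difference.

For this we use the spanning and splitting method that Johnson~\cite{johnson} introduced to bound stable genera.  It refines the Rubinstein--Scharlemann graphic~\cite{rs}.  A sweep-out by Heegaard surfaces either spans a given surface, in which case a Heegaard surface can be compressed to reveal a copy of that surface, or splits it, in which case a distance in the curve complex is bounded.  We apply this to the planar surface that surrounds the beads.  Johnson, Minsky and Moriah~\cite{jmm} proved a closely related result for subsurfaces of a Heegaard surface, and our distance estimate is of the type found by Hartshorn~\cite{hartshorn} and by Bachman and Schleimer~\cite{bs}.  We then count the compressions using homology with local coefficients.  Bounds on tunnel number from representations are well known (see, for example, \cite{lm}), but here the coefficients need only be defined on the complement of the compressed surface.

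The construction was suggested by work on connected sums.  Tangles with handlebody exteriors were used there by Morimoto~\cite{morimoto1} and Nogueira~\cite{nogueira}, and the role of primitive meridians was studied by Morimoto~\cite{morimoto2} and by Kobayashi and Rieck~\cite{kr}.  The pieces of thread between our beads are ghost arcs in the sense of Taylor and Tomova~\cite{tt}.

Mutating many beads at once makes the difference in tunnel number as large as we like.

\begin{Thm}
\label{mainthm2}
For every $n \geq 1$, there are mutant hyperbolic knots $K, K' \subset S^3$ such that $\tau(K) = 2n$ and $\tau(K') \geq 3n$.
\end{Thm}

We prove this in Section~\ref{thm2sect}, where we also deduce that genus two mutations can change the Heegaard genus of a closed hyperbolic 3-manifold.  We do not determine $\tau(K')$ exactly in Theorem~\ref{mainthm2} for $n > 1$, and the number of mutations used grows with $n$.

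\section{Strings of beads}
\label{beadsect}

A \textit{tangle} is a 3-ball together with finitely many disjoint, properly embedded arcs.  Its \textit{exterior} is the complement of an open regular neighborhood of the arcs.

Put a trefoil $J$ in 2-bridge position and let $\alpha$ be its lower tunnel.  Thus $\alpha$ joins the two lower bridges, and the ball below the bridge sphere is a regular neighborhood of the union of $\alpha$ with these bridges.  The theta graph $J \cup \alpha$ has edges $\alpha$, $\beta$ and $\gamma$, where each of $\beta$ and $\gamma$ contains one upper bridge.

\begin{Def}
The \textit{bead} is the tangle formed by $\alpha$ and $\beta$ in the complement of an open regular neighborhood of $\gamma$.
\end{Def}

Let $T$ be the exterior of the bead and let $a, b \subset \partial T$ be meridians of $\alpha$ and $\beta$, respectively.  Let $C \subset \partial T$ be the four-holed sphere complementary to annular neighborhoods of $a$ and $b$.  As in any two-string tangle, the meridians form a basis for $H_1(T)$.  Attaching a 2-handle to $T$ along $a$ produces the exterior of $J$, with meridian $b$.

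\begin{Lem}
\label{beadlem}
The exterior of the bead has the following properties.
\begin{enumerate}
\item It is a genus two handlebody, and some properly embedded disk meets $b$ transversely in a single point.
\item The surface $C$ is incompressible in $T$.
\item A properly embedded annulus whose boundary loops are cores of the annuli $\partial T \setminus C$ is parallel into $\partial T \setminus C$.
\end{enumerate}
\end{Lem}

\begin{proof}
The manifold $T$ is the exterior of $J \cup \alpha$, and so it is the exterior of the two upper bridges in the upper ball.  This is a handlebody, and a bridge disk for the upper bridge in $\beta$ meets $b$ once.

A compressing disk for $C$ would be an essential disk in $T$ disjoint from $a$.  Cutting along it leaves one or two solid tori, so $a$ would be conjugate to a power of a basis element of $\pi_1(T)$.  The trefoil group would then be the free product of $\mathbf{Z}$ with a cyclic group.  This is impossible, since it is non-abelian and has non-trivial center.

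Let $A$ be an annulus as in (3).  Since $a$ and $b$ are independent in homology, $A$ is incompressible and its boundary loops cobound an annulus $A' \subset \partial T \setminus C$.  The torus $A \cup A'$ bounds a submanifold $U \subset T$ whose fundamental group injects into $\pi_1(T)$.  Thus $U$ is irreducible with free fundamental group, so it is a solid torus.  The core of $A$ is primitive in $H_1(T)$, so it generates $H_1(U)$ and $A$ is parallel to $A'$.
\end{proof}

Fix $k \geq 2$ for the rest of the paper.  Take $k$ beads and in each one choose one of the two arcs, to be called its \textit{thread}.  A bead is \textit{plain} if its thread is $\beta$ and \textit{turned} if its thread is $\alpha$.  For each $i < k$, glue a small disk around the final point of the $i$th thread to a small disk around the initial point of the next.  The result is a tangle with $k+1$ arcs, which we call a \textit{string of beads}.

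Its exterior is a union $N = T_1 \cup \dots \cup T_k$ of copies of $T$.  The part of $\partial N$ that lies in the boundary of the ball is a sphere $S$ with $2k+2$ holes, so $\chi(S) = -2k$.  Each $A_i = T_i \cap T_{i+1}$ is an annulus running from a meridian of the thread to a loop $\delta_i \subset S$.  These loops cut $S$ into four-holed spheres $C_i = S \cap T_i$.

\begin{Lem}
\label{incomplem}
The inclusion of $S$ into $N$ is injective on fundamental groups.
\end{Lem}

\begin{proof}
The groups $\pi_1(S)$ and $\pi_1(N)$ are amalgamated products of the groups $\pi_1(C_i)$ and $\pi_1(T_i)$, respectively, along the same cyclic groups $\pi_1(\delta_i) = \pi_1(A_i)$.  Each $\pi_1(C_i)$ injects into $\pi_1(T_i)$ by Lemma~\ref{beadlem}, so reduced words are sent to reduced words.
\end{proof}

Glue a trivial tangle with $k+1$ arcs to a string of $k$ plain beads, by any homeomorphism for which the result is a knot.  Call this knot $K_0 \subset S^3$.  The boundary of each bead, pushed slightly inward, is a Conway sphere.  Two of the three half turns of this sphere exchange the ends of $\alpha$ with the ends of $\beta$, and mutating by one of them turns the bead.

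\begin{Def}
For $0 \leq j \leq k$, the knot $K_j$ is the result of turning the first $j$ beads of $K_0$ in this way.
\end{Def}

Consecutive knots in this sequence differ by one mutation.  We will write $M = N \cup_S B$ for the exterior of $K_j$, where $B$ is the exterior of the trivial tangle.  The surface $S$, the loops $\delta_i$ and the handlebody $B$ do not depend on $j$.  There are disjoint disks $D_0, \dots, D_k \subset B$, with boundary in $S$, that cut $B$ into a ball $B_*$ and solid tori $B_0, \dots, B_k$.  Each $B_i$ is a collar of the annulus $B_i \cap \partial M$.

\begin{Lem}
\label{upperlem}
The tunnel number of $K_j$ is at most $k + \max\{j-1, 0\}$.
\end{Lem}

\begin{proof}
Let $m = \max\{j-1,0\}$.  The annuli $A_1, \dots, A_m$ cut $N$ into $m+1$ pieces, each containing at most one turned bead.  Such a piece can be built from one of its beads by adding plain beads one at a time, each along an annulus with core $b$.  By Lemma~\ref{beadlem}, a plain bead is a collar of this annulus together with one 1-handle.  Every piece is therefore a handlebody.

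Remove from $N$ a collar of $\partial M$ and a neighborhood of a spanning arc in each of $A_1, \dots, A_m$.  These annuli become disks, so what remains is a handlebody $H$ with $\chi(H) = -k-m$.  The union of the collar of $\partial M$ with $B_0, \dots, B_k$ is again a collar.  We recover the complement of $H$ from it by attaching the ball $B_*$ along $k+1$ disks and then attaching $m$ 1-handles.  This complement is a compression body, so $\partial H$ is a Heegaard surface of genus $k+m+1$.
\end{proof}

\section{Labeling sweep-outs}
\label{labelsect}

Thicken $S$ to a product, so that $M = N \cup (S \times [0,1]) \cup B$, with $N$ attached along $S \times \{0\}$.  Let $f$ be the projection of the product to $[0,1]$ and write $S_t = f^{-1}(t)$.

A simple loop in $S$ is \textit{trivial} if it bounds a disk, \textit{peripheral} if it is parallel to a boundary component, and \textit{essential} otherwise.  A peripheral loop is a meridian of the knot, so it is non-zero in $H_1(M)$.  Given finitely many disjoint inessential loops, exactly one component of their complement lies outside all the disks and peripheral annuli that they cut off.  We call it the \textit{large} component.

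The next three definitions adapt those of~\cite{johnson} to a surface with boundary.  Let $\Sigma$ be a Heegaard surface that divides $M$ into a compression body $H^- \supset \partial M$ and a handlebody $H^+$.

\begin{Def}
Suppose $S_t$ is transverse to $\Sigma$ and no loop of $S_t \cap \Sigma$ is essential in $S_t$.  Then $S_t$ is \textit{mostly above} $\Sigma$ if the large component of $S_t \setminus \Sigma$ lies in $H^+$, and \textit{mostly below} $\Sigma$ if it lies in $H^-$.  The surface $\Sigma$ \textit{spans} $S$ if one level of $f$ is mostly above $\Sigma$ and another is mostly below it.
\end{Def}

\begin{Def}
A closed, connected surface $\Sigma$ in the interior of $M$ is \textit{generic} if
\begin{enumerate}
\item the restriction of $f$ to $\Sigma$ has finitely many critical points, at most two in each level, and each is non-degenerate or of birth-death type, and
\item $\Sigma$ misses some loop in $S_0$ isotopic to $\delta_1$, and some essential loop in $S_1$ that bounds a disk in $B$.
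\end{enumerate}
\end{Def}

\begin{Def}
A generic surface $\Sigma$ \textit{splits} $S$ if for every $t \in (0,1)$ such that $S_t$ is transverse to $\Sigma$, some loop of $S_t \cap \Sigma$ is essential in $S_t$.
\end{Def}

\begin{Lem}
\label{dichotomylem}
Every Heegaard surface for $M$ can be isotoped so that it either spans $S$ or splits $S$.
\end{Lem}

\begin{proof}
Let $g : M \rightarrow [-1,1]$ be a sweep-out for the splitting.  That is, $g^{-1}(-1)$ is the union of $\partial M$ and a graph, $g^{-1}(1)$ is a graph, and the rest of $M$ is foliated by surfaces $\Sigma_s = g^{-1}(s)$ isotopic to the Heegaard surface.

Take two disjoint parallel copies of $A_1$, meeting $S_0$ in loops $\delta$ and $\delta'$.  Each has only one boundary loop in $\partial M$, so an ambient isotopy shrinks it into a collar of that loop.  Ambient isotopies also shrink $D_0$ and $D_1$ into neighborhoods of any two interior points.  After composing $g$ with an isotopy, we may therefore assume that $g(\delta) \cap g(\delta') = \emptyset$ and $g(D_0) \cap g(D_1) = \emptyset$.  Then every $\Sigma_s$ satisfies the second condition for being generic.

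Make $S_{1/2}$ transverse to the two graphs.  A thin neighborhood of either $g^{-1}(-1)$ or $g^{-1}(1)$ meets $S_{1/2}$ inside a union of small disks and a collar of its boundary.  So there are values $s_- < s_+$ such that $S_{1/2}$ is mostly above $\Sigma_{s_-}$ and mostly below $\Sigma_{s_+}$.  All of these conditions survive a small perturbation.  By Cerf's theorem on paths of functions~\cite{cerf}, as applied in~\cite{rs}, a small isotopy makes the restriction of $f$ to $\Sigma_s$ a Morse function with distinct critical values for all but finitely many $s \in [s_-,s_+]$.  At each remaining $s$ there is either one birth-death point or one pair of critical points in the same level.  Thus $\Sigma_s$ is generic for every $s \in [s_-,s_+]$.

Suppose none of these surfaces splits $S$.  Let $I_a$ be the set of $s \in [s_-,s_+]$ for which some $S_t$ is mostly above $\Sigma_s$, and $I_b$ the set for which some $S_t$ is mostly below $\Sigma_s$.  These sets are open and non-empty, and they cover the interval.  They must have a point $s$ in common, and $\Sigma_s$ spans $S$.
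\end{proof}

\section{Splitting surfaces}
\label{splitsect}

The vertices of the \textit{curve complex} of $S$ are the isotopy classes of essential loops, and two vertices span an edge when they have disjoint representatives.  Let $d$ be the resulting path metric and let $\mathcal{D}$ be the set of vertices that bound disks in $B$.  The goal of this section is the following estimate.

\begin{Lem}
\label{splitlem}
If a surface of genus $h \geq 1$ splits $S$ then $d(\delta_1, \mathcal{D}) \leq 6h+2$.
\end{Lem}

Let $\Sigma$ be such a surface.  Choose regular values $t_0 < \dots < t_r$ for $f|_\Sigma$ with at most one critical value between consecutive terms.  Let $L_i$ be the non-empty set of vertices represented by loops of $\Sigma \cap S_{t_i}$.  Since $\Sigma$ is generic, we can take $t_0$ and $t_r$ so close to $0$ and $1$ that every vertex of $L_0$ is within distance one of $\delta_1$ and every vertex of $L_r$ is within distance one of $\mathcal{D}$.

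\begin{Lem}
\label{steplem}
Each vertex of $L_i$ is within distance two of each vertex of $L_{i+1}$.
\end{Lem}

\begin{proof}
We may assume that there is a critical value $t$ between $t_i$ and $t_{i+1}$.  The set $\Sigma \cap S_t$ is a graph with at most two vertices of valence four, and its other vertices have valence zero or two.  Each component of a regular neighborhood $U \subset S$ of this graph has Euler characteristic at least $-2$.  Nearby level sets of $f|_\Sigma$ project into $U$, so every vertex of $L_i \cup L_{i+1}$ has a representative in $U$.

Let $U_0$ be a component of $U$ that contains an essential loop.  If every loop of $\partial U_0$ were inessential then $S$ would be the union of $U_0$ with disks and annuli, giving $\chi(U_0) \leq \chi(S) \leq -4$.  So some loop of $\partial U_0$ is essential, and it is within distance one of every vertex of $L_i \cup L_{i+1}$.
\end{proof}

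\begin{Lem}
\label{triviallem}
If $L_i \cap \mathcal{D} = \emptyset$ then every loop of $\Sigma \cap S_{t_i}$ that bounds a disk in $\Sigma$ is trivial in $S_{t_i}$.
\end{Lem}

\begin{proof}
Otherwise, choose a counterexample $\ell$ whose disk $E \subset \Sigma$ is innermost.  The loops of $S_{t_i}$ in the interior of $E$ are trivial in $S_{t_i}$.  Replacing the outermost subdisks that they bound in $E$ by disks in $S_{t_i}$, we find that $\ell$ is null-homotopic on one side of $S_{t_i}$.  Thus $\ell$ is not peripheral, and by Lemma~\ref{incomplem} this is not the side containing $N$.  Dehn's Lemma implies that $\ell$ represents a vertex of $\mathcal{D}$, which is a contradiction.
\end{proof}

\begin{Lem}
\label{countlem}
If $L_0, \dots, L_p$ are disjoint from $\mathcal{D}$ then their union has at most $3h-2$ vertices outside $L_0 \cup L_p$.
\end{Lem}

\begin{proof}
For each such vertex, choose a loop representing it in some $\Sigma \cap S_{t_i}$ with $0 < i < p$.  The chosen loops are disjoint, and by Lemma~\ref{triviallem} none bounds a disk in $\Sigma$.  It is enough to show that no two are parallel in $\Sigma$.

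Suppose that two of them, $\ell$ and $\ell'$, cobound an annulus $A \subset \Sigma$.  Moving across $A$ from $\ell$, let $\ell''$ be the first loop of $A \cap (S_{t_0} \cup S_{t_p})$ that is a core of $A$, or let $\ell'' = \ell'$ if there is none.  Between $\ell$ and $\ell''$, each loop of intersection with $S_{t_0} \cup S_{t_p}$ bounds a disk in $A$, and hence a disk in its level.  Exchanging the outermost of these disks gives a homotopy from $\ell$ to $\ell''$ within $S \times [t_0,t_p]$.  So $\ell$ and $\ell''$ represent the same vertex.  This is impossible, because the vertex of $\ell$ differs from that of $\ell'$ and is not in $L_0 \cup L_p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{splitlem}]
Let $q$ be the first index for which $L_q$ has a vertex within distance one of $\mathcal{D}$.  If $q = 0$ then $d(\delta_1,\mathcal{D}) \leq 2$.  Otherwise, let $p = q-1$ and pick a vertex in each of $L_0, \dots, L_p$.  Keep the part of this sequence that runs from its last term in $L_0$ to the first term, from there on, that lies in $L_p$.  Whenever a vertex is repeated, cut out the steps between its occurrences.

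By Lemma~\ref{countlem}, the remaining sequence has at most $3h-1$ steps, and by Lemma~\ref{steplem} each has length at most two.  It begins within distance one of $\delta_1$.  Applying Lemma~\ref{steplem} to $L_p$ and $L_q$ shows that it ends within distance three of $\mathcal{D}$.  Thus $d(\delta_1,\mathcal{D}) \leq 1 + 2(3h-1) + 3 = 6h+2$.
\end{proof}

\section{Compressing Heegaard surfaces}
\label{compresssect}

In~\cite{johnson}, the genus lost in compressing a Heegaard surface is recovered from the Heegaard genera of the complementary pieces.  We will use a homological substitute for these genera.

Let $Z$ be a non-empty closed surface in the interior of $M$, not necessarily connected, and let $M_Z$ be the compact manifold obtained by cutting $M$ along $Z$.  By a \textit{local system} we mean a local system of complex vector spaces with the same finite, positive rank on every component.

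\begin{Def}
The \textit{cost} of $Z$ is
\[
c(Z) = -\frac{\chi(Z)}{2} + \sup_V \frac{\dim H_2(M_Z, \partial M; V)}{\operatorname{rank} V},
\]
where $V$ ranges over all local systems on $M_Z$.
\end{Def}

If $\Sigma$ is a Heegaard surface of genus $h$ then $M_\Sigma$ is built from a collar of $\partial M$ using only 0-handles and 1-handles.  The homology groups in the definition vanish, so $c(\Sigma) = h-1$.

Given a disk $D \subset M$ with $D \cap Z = \partial D$, \textit{surgery along $D$} replaces a neighborhood of $\partial D$ in $Z$ by two parallel copies of $D$.  We allow $\partial D$ to be trivial in $Z$.

\begin{Lem}
\label{costlem}
If a non-empty surface $Z'$ is obtained from $Z$ by surgery along a disk, or by deleting a sphere component, then $c(Z') \leq c(Z)$.
\end{Lem}

\begin{proof}
Let $V$ be a local system of rank $\rho$ on $M_{Z'}$.  In the first case, let $W$ be the result of cutting $M_Z$ along the disk.  Then $M_Z$ is $W$ with a 1-handle attached, while $M_{Z'}$ is $W$ with a 2-handle attached.  Restrict $V$ to $W$ and extend it over the 1-handle in any way.  The 1-handle does not change second homology, so
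\[
\dim H_2(M_{Z'},\partial M;V) \leq \dim H_2(M_Z,\partial M;V) + \rho.
\]
Since $\chi(Z') = \chi(Z) + 2$, the cost does not increase.

In the second case, $M_{Z'}$ is obtained from $M_Z$ by identifying two boundary spheres, and $V$ pulls back to $M_Z$.  With these coefficients, there is an exact sequence
\[
H_3(M_{Z'},\partial M) \rightarrow H_2(S^2) \rightarrow H_2(M_Z,\partial M) \rightarrow H_2(M_{Z'},\partial M) \rightarrow 0.
\]
Because $Z'$ is non-empty, each component of $M_{Z'}$ has some boundary outside $\partial M$, so the first group is zero.  The dimension of second homology therefore drops by $\rho$, while $\chi(Z') = \chi(Z) - 2$.
\end{proof}

\section{Spanning surfaces}
\label{spansect}

We now turn to the other half of Lemma~\ref{dichotomylem}.

\begin{Lem}
\label{spanlem}
If a Heegaard surface of genus $h$ for the exterior of $K_j$ spans $S$ then $h - 1 \geq k + \frac{1}{2}(j-1)$.
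\end{Lem}

We will first compress the surface, then estimate the two terms of its cost separately.  Let $\Sigma$ be the spanning surface.  Absorbing the outer parts of the product into $N$ and $B$, we may assume that one of $S_0$, $S_1$ is mostly above $\Sigma$ and the other is mostly below it.  Let $\hat S$ be the complement in $S$ of a thin open collar of $\partial S$ that misses the loops $\delta_i$ and $\partial D_i$.  Write $\hat S_t = \hat S \times \{t\}$ and $\hat C_i = \hat S_0 \cap T_i$.

\begin{Lem}
\label{normallem}
There is a closed surface $Z$, with no sphere components and with $c(Z) \leq h-1$, such that
\begin{enumerate}
\item $Z$ misses $\hat S_0$, $\hat S_1$ and the disks $D_i$, and it meets $S_0$, $S_1$ and the annuli $A_i$ only in loops parallel to their boundaries,
\item $Z \cap T_i$ is incompressible in $T_i$ for each $i$, and
\item a transverse vertical arc from $\hat S_0$ to $\hat S_1$ meets $Z$ in an odd number of points.
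\end{enumerate}
\end{Lem}

\begin{proof}
Surger $\Sigma$ along innermost disks in $S_0$ and $S_1$ until only peripheral loops of intersection remain.  A surgery changes the division of $M$ into two sides only near its disk, so the two large components stay on opposite sides.  Push the remaining loops into the collar of $\partial S$ by an isotopy that preserves each $S_t$.  Now (3) holds.

Next surger along innermost disks in the $D_i$ and the $A_i$ to achieve (1).  Then compress inside the handlebodies $T_i$ and delete spheres for as long as possible.  These surgeries take place outside the product.  A sphere component cannot contain a meridian, so it misses $S_0$ and $S_1$ and meets the vertical arc an even number of times.  Thus (3) is preserved, and in particular the surface never becomes empty.  Lemma~\ref{costlem} gives the bound on the cost.
\end{proof}

Fix such a surface $Z$.  Call the $i$th bead \textit{intact} if $Z \cap T_i$ is a (possibly empty) union of annuli, and \textit{broken} otherwise.  Let $r$ be the number of broken beads.

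\begin{Lem}
\label{eulerlem}
The Euler characteristic of $Z$ is at most $-2k-2r$.
\end{Lem}

\begin{proof}
Cut $Z$ along $S_0$, $S_1$ and the annuli $A_i$.  Every boundary loop of a resulting piece is a meridian, so no piece is a disk or a sphere.  Thus no piece has positive Euler characteristic.

The boundary of $Z \cap T_i$ consists of copies of $a$ and $b$ and is null-homologous modulo two, so it has an even number of components.  Hence $\chi(Z \cap T_i)$ is even.  A handlebody contains no incompressible torus, so $\chi(Z \cap T_i) \leq -2$ for each broken bead.

Some component $F$ of $Z \cap (S \times [0,1])$ meets the vertical arc an odd number of times.  The projection of $F$ to $S$ takes $\partial F$ into the collar of $\partial S$, so it is homotopic to a map of pairs $(F,\partial F) \rightarrow (S,\partial S)$ of odd degree.  It follows that $F$ has non-empty boundary and that $H_1(F;\mathbf{Q})$ maps onto $H_1(S;\mathbf{Q})$.  Therefore $\chi(F) \leq \chi(S) = -2k$.
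\end{proof}

Let $N_0$ be the union of the handlebodies $T_i$ that belong to intact beads.

\begin{Lem}
\label{homologylem}
There is a rank two local system $V$ on $N \cup \partial M$ such that $H_*(\partial M;V) = 0$ and the image of $H_2(N_0;V)$ in $H_2(N \cup \partial M;V)$ has dimension at least $j - 2r - 1$.
\end{Lem}

\begin{proof}
Let $\zeta = e^{\pi i/3}$, so that $\zeta^{\pm 1}$ are the roots of the Alexander polynomial of the trefoil.  Orient all meridians using an orientation of $K_j$.  On each copy of $T$, let $V_1$ be the rank one system in which $a$ acts by $1$ and $b$ by $\zeta$.  Let $V_2$ be the one in which $a$ acts by $\zeta$ and $b$ by $1$.

We claim that the map $H_1(a;V_1 \oplus V_2) \rightarrow H_1(T;V_1 \oplus V_2)$ is zero.  Since $H_1(a;V_2) = 0$, only $V_1$ matters.  This system is non-trivial and $\chi(T) = -1$, so $H_1(T;V_1)$ has dimension one.  Its quotient by the class of $a$ is the first homology of the trefoil exterior, with the meridian acting by $\zeta^{\pm 1}$.  This is non-zero by the choice of $\zeta$, which proves the claim.

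Define $V$ on $\partial M$ by letting the meridian act by $\operatorname{diag}(1,\zeta)$ and a longitude by $-1$.  The action of the longitude implies $H_*(\partial M;V) = 0$.  Now attach $T_1, \dots, T_k$ in order.  Each meets the preceding union in two disjoint annuli, with cores $a$ and $b$.  Both cores act on $V_1 \oplus V_2$ with eigenvalues $1$ and $\zeta$, so we can extend $V$ over $T_i$ by gluing on this system.

Let $R$ be a component of $N_0$ and let $A \subset R \cap \partial M$ be the annulus that runs along its threads.  Up to homotopy, $R$ consists of $A$ and disjoint copies of its beads $T_i$, each attached to $A$ along the meridian $\mu_i$ of its thread.  By the Mayer--Vietoris sequence, $H_2(R;V)$ is the kernel of the map
\[
\bigoplus_i H_1(\mu_i;V) \rightarrow H_1(A;V) \oplus \bigoplus_i H_1(T_i;V).
\]
The groups $H_1(\mu_i;V)$ and $H_1(A;V)$ have dimension one.  For a turned bead we have $\mu_i = a$, so $H_1(\mu_i;V)$ maps to zero in $H_1(T_i;V)$.  If $R$ contains $m$ turned beads, it follows that $\dim H_2(R;V) \geq m-1$.

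There are at most $r+1$ components of $N_0$, and together they contain at least $j-r$ turned beads.  So $\dim H_2(N_0;V) \geq j-2r-1$.  Finally, $N_0$ meets the union of $\partial M$ and the broken beads in a collection of disjoint annuli.  These have no second homology, so a second Mayer--Vietoris sequence shows that $H_2(N_0;V)$ injects into $H_2(N \cup \partial M;V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spanlem}]
Let $X = \hat S_1 \cup B_*$.  Because the solid tori $B_i$ are collars of annuli in $\partial M$, the inclusion of $N \cup \partial M$ into $M \setminus X$ is a homotopy equivalence.  We can thus regard the system $V$ from Lemma~\ref{homologylem} as a local system on $M \setminus X$.

Let $Y$ be the component of $M_Z$ that contains $\hat S_0$.  Every closed surface in $S^3$ separates, so by condition (3) of Lemma~\ref{normallem}, $Y$ does not contain $\hat S_1$.  The union of $\hat S_1$ and the disks $D_i$ is connected, misses $Z$ and contains $\partial B_*$.  Hence $Y \subset M \setminus X$, and $V$ restricts to $Y$.

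If the $i$th bead is intact then Lemma~\ref{beadlem} shows that $Z \cap T_i$ lies in an open collar of the two annuli $\partial T_i \setminus \hat C_i$.  The complement $T'_i$ of this collar is a deformation retract of $T_i$ that meets $\partial T_i$ in $\hat C_i$, and it is contained in $Y$.  For consecutive intact beads we have $T'_i \cap T'_{i+1} = \delta_i$, which is a deformation retract of $A_i$.  So the union of the sets $T'_i$ includes into $N_0$ as a homotopy equivalence.  The map from $H_2(N_0;V)$ to $H_2(M \setminus X;V)$ therefore factors through $H_2(Y;V)$, and Lemma~\ref{homologylem} gives
\[
\dim H_2(Y, Y \cap \partial M;V) = \dim H_2(Y;V) \geq j-2r-1.
\]

Put the trivial rank two system on the other components of $M_Z$.  Combining this estimate with Lemmas~\ref{normallem} and~\ref{eulerlem}, we find that
\[
h - 1 \geq c(Z) \geq (k+r) + \frac{j-2r-1}{2} = k + \frac{j-1}{2}. \qedhere
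\]
\end{proof}

\section{The Proof of Theorem~\ref{mainthm}}
\label{thm1sect}

Up to this point, the gluing of the trivial tangle has been arbitrary.  We now choose it so that no surface of low genus splits $S$.

\begin{Lem}
\label{gluinglem}
The gluing can be chosen so that $K_0$ is a knot and $d(\delta_1,\mathcal{D}) > 12k+2$.
\end{Lem}

\begin{proof}
Begin with any gluing that produces a knot.  Changing it by a pure mapping class of the sphere with $2k+2$ marked points still produces a knot.  The curve complex is connected and the pure mapping class group has finitely many orbits of vertices, so every vertex is within a fixed distance of the orbit of $\delta_1$.  We therefore need only find vertices arbitrarily far from $\mathcal{D}$.

For each bridge number at least three, Johnson and Moriah~\cite{jm} construct bridge spheres in $S^3$ for which the distance between the disk sets of the two trivial tangles is arbitrarily large.  (See also~\cite{bty}.)  If we identify one side of such a sphere, with $k+1$ bridges, with our trivial tangle then the disks on the other side supply these vertices.
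\end{proof}

Fix such a gluing and let $K_0, \dots, K_k$ be the resulting knots.

\begin{Coro}
\label{boundscoro}
For $0 \leq j \leq k$,
\[
k + \frac{j-1}{2} \leq \tau(K_j) \leq k + \max\{j-1,0\}.
\]
\end{Coro}

\begin{proof}
The upper bound is Lemma~\ref{upperlem}.  It shows that a minimal genus Heegaard surface has genus $h = \tau(K_j)+1 \leq 2k$.  By Lemmas~\ref{splitlem} and~\ref{gluinglem}, no surface of this genus splits $S$.  Lemma~\ref{dichotomylem} then lets us isotope the Heegaard surface to span $S$, and Lemma~\ref{spanlem} gives the lower bound.
\end{proof}

\begin{Lem}
\label{hyperboliclem}
Each knot $K_j$ is hyperbolic.
\end{Lem}

\begin{proof}
By Corollary~\ref{boundscoro}, $\tau(K_j) \geq 2$, so $K_j$ is neither trivial nor a torus knot.  By Thurston's theorem~\cite{thurston}, it is enough to show that each incompressible torus $F \subset M$ is parallel to $\partial M$.

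Shrinking $A_1$ and $D_0$ as in the proof of Lemma~\ref{dichotomylem}, we can isotope $F$ off both of them and make it generic.  By Lemma~\ref{splitlem}, $F$ does not split $S$, so it meets some level only in inessential loops.  Absorb the product into $N$ and $B$ and call this level $S$.  Since $F$ is incompressible and $M$ is irreducible, innermost disk isotopies remove the trivial loops of $F \cap S$.  After pushing the remaining loops off $\hat S$, we can in the same way make $F$ miss the disks $D_i$ and meet the annuli $A_i$ only in cores.

The torus $F$ does not lie in a handlebody.  So it misses $B_*$, and it meets each $T_i$ in annuli.  By Lemma~\ref{beadlem}, these lie in a collar of $\partial T_i \setminus \hat C_i$.  The $2k$ solid tori that make up these collars, together with $B_0, \dots, B_k$, are joined end to end along the knot to form a collar of $\partial M$ that contains $F$.  An incompressible torus in such a collar is parallel to $\partial M$.
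\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $K = K_1$ and $K' = K_2$.  They differ by one mutation, and they are hyperbolic by Lemma~\ref{hyperboliclem}.  Corollary~\ref{boundscoro} gives $\tau(K) = k$ and $k + \frac{1}{2} \leq \tau(K') \leq k+1$.  Since $\tau(K')$ is an integer, it equals $k+1$.
\end{proof}

\section{The Proof of Theorem~\ref{mainthm2}}
\label{thm2sect}

For larger differences, we compare the two ends of the same sequence of knots.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Take $k = 2n$, and let $K = K_0$ and $K' = K_{2n}$.  These are mutants, and they are hyperbolic by Lemma~\ref{hyperboliclem}.  Corollary~\ref{boundscoro} gives $2n - \frac{1}{2} \leq \tau(K) \leq 2n$ and $\tau(K') \geq 3n - \frac{1}{2}$.  Thus $\tau(K) = 2n$ and $\tau(K') \geq 3n$.
\end{proof}

A \textit{genus two mutation} of a 3-manifold cuts along a closed genus two surface and reglues by the hyperelliptic involution.  Dehn filling carries our examples over to closed manifolds.

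\begin{Coro}
For every $n \geq 1$, there are two closed hyperbolic 3-manifolds, related by a sequence of genus two mutations, such that one has Heegaard genus $2n+1$ and the other has Heegaard genus at least $3n+1$.
\end{Coro}

\begin{proof}
The effect of a Conway mutation on a knot exterior is a composition of at most two genus two mutations (\cite[Section 5]{ruberman}, \cite[Lemma 2.5]{dgst}).  These take place away from the boundary.  So the boundaries of the two exteriors in Theorem~\ref{mainthm2} are identified, and fillings along corresponding slopes are related by genus two mutations.

Define a \textit{line} of slopes to be the set of slopes that meet a given slope once.  By work of Moriah and Rubinstein~\cite{mr} and of Rieck and Sedgwick~\cite{rsedg}, the fillings that change the Heegaard genus of a hyperbolic knot exterior lie in the union of a finite set and finitely many lines.  Only finitely many fillings fail to be hyperbolic~\cite{thurston}.  Infinitely many slopes avoid all of these exceptions for both knots, and any such slope gives the required pair.
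\end{proof}

\begin{thebibliography}{99}

\bibitem{bs}
D.~Bachman and S.~Schleimer, \emph{Distance and bridge position}, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{bty}
R.~Blair, M.~Tomova, and M.~Yoshizawa, \emph{High distance bridge surfaces}, Algebr. Geom. Topol. \textbf{13} (2013), 2925--2946.

\bibitem{cerf}
J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. I.H.E.S. \textbf{39} (1970), 5--173.

\bibitem{dgst}
N.~Dunfield, S.~Garoufalidis, A.~Shumakovitch, and M.~Thistlethwaite, \emph{Behavior of knot invariants under genus 2 mutation}, New York J. Math. \textbf{16} (2010), 99--123.

\bibitem{gabai}
D.~Gabai, \emph{Genera of the arborescent links}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\bibitem{gl}
C.~Gordon and J.~Luecke, \emph{Knots with unknotting number 1 and essential Conway spheres}, Algebr. Geom. Topol. \textbf{6} (2006), 2051--2116.

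\bibitem{hartshorn}
K.~Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{johnson}
J.~Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010), 668--690.

\bibitem{jmm}
J.~Johnson, Y.~Minsky, and Y.~Moriah, \emph{Heegaard splittings with large subsurface distances}, Algebr. Geom. Topol. \textbf{10} (2010), 2251--2275.

\bibitem{jm}
J.~Johnson and Y.~Moriah, \emph{Bridge distance and plat projections}, Algebr. Geom. Topol. \textbf{16} (2016), 3361--3384.

\bibitem{kr}
T.~Kobayashi and Y.~Rieck, \emph{Knot exteriors with additive Heegaard genus and Morimoto's Conjecture}, Algebr. Geom. Topol. \textbf{8} (2008), 953--969.

\bibitem{lm}
M.~Lustig and Y.~Moriah, \emph{Generalized Montesinos knots, tunnels and $\mathcal{N}$-torsion}, Math. Ann. \textbf{295} (1993), 167--189.

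\bibitem{mr}
Y.~Moriah and H.~Rubinstein, \emph{Heegaard structures of negatively curved 3-manifolds}, Comm. Anal. Geom. \textbf{5} (1997), 375--412.

\bibitem{morimoto1}
K.~Morimoto, \emph{There are knots whose tunnel numbers go down under connected sum}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3527--3532.

\bibitem{morimoto2}
K.~Morimoto, \emph{On the super additivity of tunnel number of knots}, Math. Ann. \textbf{317} (2000), 489--508.

\bibitem{nogueira}
J.~M. Nogueira, \emph{Tunnel number degeneration under the connected sum of prime knots}, Topology Appl. \textbf{160} (2013), 1017--1044.

\bibitem{rsedg}
Y.~Rieck and E.~Sedgwick, \emph{Finiteness results for Heegaard surfaces in surgered manifolds}, Comm. Anal. Geom. \textbf{9} (2001), 351--367.

\bibitem{ruberman}
D.~Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math. \textbf{90} (1987), 189--215.

\bibitem{rs}
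H.~Rubinstein and M.~Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

\bibitem{scharlemann}
M.~Scharlemann, \emph{Tunnel number one knots satisfy the Poenaru conjecture}, Topology Appl. \textbf{18} (1984), 235--258.

\bibitem{tt}
S.~Taylor and M.~Tomova, \emph{Additive invariants for knots, links and graphs in 3-manifolds}, Geom. Topol. \textbf{22} (2018), 3235--3286.

\bibitem{thurston}
W.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{viro}
O.~Viro, \emph{Nonprojecting isotopies and knots with homeomorphic coverings}, Zap. Nauchn. Sem. LOMI \textbf{66} (1976), 133--147.

\end{thebibliography}

\end{document}
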